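\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\begin{center}
\textbf{Noncommutative recursions displaying asymptotically periodic evolutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The first subject of this paper is the \textit{matrix recursion}
\begin{equation}
Y_{n+1}=(Y_n-A)^2,\qquad n=0,1,2,\dots, \label{1}
\end{equation}
where $A$ is a positive semidefinite $N\times N$ matrix and $Y_0$ is an arbitrary Hermitian matrix, which \textit{need not commute} with $A$. The second is the related \textit{rational} recursion
\begin{equation}
W_{n+1}=(b-c\,\Phi_n)(\Phi_n-a)^{-1},\qquad
\Phi_n=\left[(aW_n+b)(W_n+c)^{-1}-A\right]^2, \label{2}
\end{equation}
with $3$ further real parameters $a,b,c$, $b\neq ac$. For $N=1$ and $A=1$ these are the recursions whose real solutions Calogero described in \cite{C1}.

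We extend that description to every $N$ and to the largest possible range of $\|A\|$. \textit{Every bounded solution of (\ref{1}) satisfies $Y_{n+2}-Y_n\to0$ if and only if $\|A\|\le5/4$.} The same condition characterizes the asymptotic $2$-periodicity of $(Y_n+1)^{-1}$ for \textit{all} solutions, bounded or not. For $\|A\|<5/4$ every bounded solution converges to an explicit solution of period $1$ or $2$. Some of these limits do not commute with $A$, but they are reached only from a null set of initial data. These results carry over to (\ref{2}).

\textbf{Section 2} treats (\ref{1}) and ends with the main statement, Theorem \ref{main}. \textbf{Section 3} treats (\ref{2}). \textbf{Section 4} discusses earlier work and what remains open.

\textbf{Notation}: we work throughout either with real symmetric or with complex Hermitian matrices, and $A\ge0$. Numbers are identified with multiples of the unit matrix, and $X\le Y$ means that $Y-X$ is positive semidefinite. The operator norm is $\|X\|$ and the Hilbert--Schmidt norm is $|X|$. We put $(x)_+=\max(x,0)$, and $P^\perp=1-P$ for an orthogonal projection $P$. The \textit{compression} of $X$ to the range of $P$ is $PXP$, acting on that range. The constants $K,\kappa>0$ and $q\in(0,1)$ do not depend on $n$ and may change from line to line. $\blacksquare$

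\section{The first recursion}

Setting $X_n=A-Y_n$ turns (\ref{1}) into
\begin{equation}
X_{n+1}=F(X_n),\qquad F(X)=A-X^2,\qquad Y_{n+1}=X_n^2 . \label{F}
\end{equation}
We write $X'=F(X)$, $X''=F(X')$ and $\delta=\delta(X)=X''-X$.

\subsection{Equilibria and periodic solutions}

The equilibria of the scalar map $x\mapsto\lambda-x^2$, $\lambda\ge0$, are
\[
\alpha(\lambda)=\tfrac12\bigl(\sqrt{1+4\lambda}-1\bigr)\ge0,\qquad \beta(\lambda)=-1-\alpha(\lambda)\le-1 .
\]

\begin{proposition}\label{per}
$X''=X$ if and only if the space is an orthogonal sum of subspaces, invariant under $A$ and $X$, of the following types:
\begin{itemize}
\item[(I)] a line on which $A=\lambda$ and $X=\alpha(\lambda)$ or $X=\beta(\lambda)$;
\item[(II)] a line on which $A=\lambda>3/4$ and $X=\frac12\pm\sqrt{\lambda-3/4}$;
\item[(III)] a plane on which, in an orthonormal basis,
\[
A=\begin{pmatrix}\lambda_1&0\\0&\lambda_2\end{pmatrix},\qquad
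X=\frac12\begin{pmatrix}1+\sigma&\tau\\ \tau&1-\sigma\end{pmatrix},
\]
with $\sigma=(\lambda_1-\lambda_2)/2>0$ and $\tau^2=2(\lambda_1+\lambda_2)-3-\sigma^2>0$.
\end{itemize}
In case (III), $F$ changes the sign of $\tau$, and $X$ has the eigenvalues $\frac12\pm\sqrt{(\lambda_1+\lambda_2)/2-3/4}$.
\end{proposition}

\begin{proof}
Put $U=X-\frac12$, $V=X'-\frac12$, $M=U+V$ and $D=U-V$. From $A=X^2+X'$ we get
\[
A=\tfrac34+U^2+M,\qquad \delta=U^2-V^2=\tfrac12(MD+DM).
\]
If $\delta=0$, then $M^2$ and $D^2$ commute with $M$ and $D$. We may therefore assume $M^2=\sigma^2$ and $D^2=\tau^2$ with numbers $\sigma,\tau\ge0$, so that $A=\frac34+\frac14(\sigma^2+\tau^2)+M$.

If $\tau=0$, then $X'=X$ commutes with $A$, which gives (I). If $\sigma=0<\tau$, then $A$ is scalar, which gives (II). If $\sigma\tau>0$, the unitary involution $D/\tau$ exchanges the two eigenspaces of $M$. An orthonormal basis $(e_i)$ of one of them then gives planes $\mathrm{span}(e_i,De_i)$ of type (III). The converse follows by substitution.
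\end{proof}

For instance, with $A=\mathrm{diag}(1,3/4)$ the recursion (\ref{1}) has the solution
\[
Y_n=\frac1{16}\begin{pmatrix}7&(-1)^n\sqrt{31}\\(-1)^n\sqrt{31}&5\end{pmatrix}.
\]

For every $\lambda>5/4$ the scalar map has a real orbit of exact period $4$. To check this classical fact, take $s>1+\sqrt2$ and put
\[
\lambda=\frac{s^4-4s-s^{-2}}{4(s^2-1)},\qquad
d^2=4\lambda+\frac2s-s^2=\frac{(s+s^{-1})(s-s^{-1}-2)}{s^2-1}>0 .
\]
The orbit consists of $(s\pm d)/2$ and $(-s^{-1}\mp sd)/2$, and $\lambda$ tends to $5/4$ and to $\infty$ at the two ends of the range of $s$. Placing this orbit on one eigenvector of $A$ and equilibria on the others, we find:
\begin{equation}
\text{if }\|A\|>5/4,\text{ then (\ref{1}) has a solution of exact period }4. \label{four}
\end{equation}
In Subsections 2.2--2.5 we assume $0\le A\le5/4$.

\subsection{A Lyapunov function}

\begin{lemma}\label{low}
There is an absolute constant $\eta>0$ such that, if $\frac12\le t\le\frac{24}{25}$ and $-t\le X\le A$, then $F(X)\ge-t+\eta$.
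\end{lemma}

\begin{proof}
Put $\ell=5/4$, $s=2(1-t)$ and $\mu(x)=sx/(\ell+s-x)$. Since inversion reverses the order of positive matrices, $\mu$ is operator monotone on $(-\infty,\ell]$. Also $\mu(x)\le x$ on $[0,\ell]$. Hence $\mu(X)\le\mu(A)\le A$. By compactness it suffices to show that $h(x)=\mu(x)-x^2+t>0$ on $[-t,\ell]$.

On $[-t,0]$ the function $h$ increases, and $h(-t)=t(1-t)\left[1-2/(\ell+2-t)\right]>0$. On $[0,\sqrt t\,]$ positivity is evident. On $[\sqrt t,\ell]$,
\begin{align*}
(\ell+s-x)h(x)&=s(x-x^2+t)-(x+\sqrt t)(x-\sqrt t)(\ell-x)\\
&\ge2(1-t)\left(t-\tfrac5{16}\right)-\tfrac14(\ell^2-t)(\ell-\sqrt t).
\end{align*}
The last expression is concave in $t$, because a product of positive decreasing convex functions is convex. It exceeds $0.04$ at $t=1/2$ and $0.01$ at $t=24/25$.
\end{proof}

In particular $F$ maps the compact convex set
\[
\mathcal D=\{X:\ -\tfrac12\le X\le A\}
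\]
into itself. Let $p_\pm=\frac12\pm\frac1{\sqrt2}$. This is the $2$-cycle of $x\mapsto\frac54-x^2$, and $4p_+p_-=-1$.

\begin{lemma}\label{strip}
Let $\frac5{16}\le A\le\frac54$, $X\in\mathcal D$ and $T=X+X''-1$. Then $\|T\|\le\sqrt2$, and $Tv=\pm\sqrt2\,v$ implies $\delta v=0$.
\end{lemma}

\begin{proof}
Put $E=\frac54-A$, and let $(p,p')$ be $(p_+,p_-)$ or $(p_-,p_+)$. We have
\[
X'-p'=-E-(X^2-p^2),\qquad X''-p=-E-(X'^2-p'^2).
\]
Expand the squares about $p$ and $p'$ and use $4pp'=-1$. The result is
\begin{equation}
X+X''-2p=(2p'-1)E+2p'(X-p)^2-(X'-p')^2 . \label{id}
\end{equation}
With $p=p_+$ this gives $\sqrt2-T\ge(\sqrt2-1)(X-p_+)^2$.

Now take $p=p_-$, and put $J=X^2-p_-^2$ and $\varepsilon=\sqrt2-\frac{15}{16}\in(0.476,0.477)$. We have $E^2\le\frac{15}{16}E$ and $0\le E\le\frac54-X$, and therefore
\begin{align*}
\sqrt2E-(E+J)^2&\ge\varepsilon E-EJ-JE-J^2\\
&=\varepsilon^{-1}(\varepsilon-J)E(\varepsilon-J)-\varepsilon^{-1}JEJ-J^2\\
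&\ge-(X-p_-)^2k(X),
\end{align*}
where $k(x)=(x+p_-)^2\left[1+(\frac54-x)/\varepsilon\right]$. On $[-\frac12,-p_-]$ the function $k$ decreases, and $k(-\frac12)=\frac12(1+\frac7{4\varepsilon})<2.34$. On $[-p_-,\frac54]$ it is at most $\frac4{27\varepsilon}(\frac54+\varepsilon+p_-)^3<1.1$. Since $2p_+>2.41$, (\ref{id}) gives $T+\sqrt2\ge\frac1{20}(X-p_-)^2$.

Thus $\|T\|\le\sqrt2$. If $Tv=\pm\sqrt2\,v$, the two inequalities give $Xv=p_\pm v$, and then also $X''v=p_\pm v$.
\end{proof}

The next inequality makes it possible to reach the endpoint $5/4$. Let
\[
g(u)=(u-1)_+^3-(-u-1)_+^3 .
\]

\begin{lemma}\label{cubic}
Let $U,V$ be Hermitian, with all their eigenvalues in one interval of length $8/3$. Put $Z=(U+V)/2$ and $D=(V-U)/2$. If $\|Z\|\le1$, then
\begin{equation}
\tr D^3-\tr g(V)+\tr g(U)\le\tfrac32\left(|D|^2-\tfrac14|ZD+DZ|^2\right). \label{tr}
\end{equation}
\end{lemma}

\begin{proof}
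Let $u_i,v_j$ be the eigenvalues of $U,V$, and let $w_{ij}\ge0$ be the squared moduli of the inner products of the corresponding orthonormal eigenvectors. Then
\[
\tr h_1(U)h_2(V)=\sum_{i,j}w_{ij}h_1(u_i)h_2(v_j)
\]
for all functions $h_1,h_2$. Since $ZD+DZ=(V^2-U^2)/2$, cyclicity of the trace expresses each term of (\ref{tr}) through traces of this form. The same holds for
\[
6\tr\,(1-Z)(U-1)_+^2+6\tr\,(1+Z)(-V-1)_+^2\ \ge0 .
\]
The right side of (\ref{tr}), minus the left side, minus this nonnegative quantity, equals $\sum w_{ij}\Psi(u_i,v_j)$, where
\[
\Psi=\tfrac32e^2ss'-e^3+\chi(s)+\chi(s'),\qquad
\chi(s)=(e-s)_+^3-(-e-s)_+^2(5s-e),
\]
with $e=(v-u)/2$, $s=1-(u+v)/2$ and $s'=2-s$. It remains to show that $\Psi\ge0$ when $m=|e|\le4/3$. By symmetry we may assume $s\le1\le s'$.

If $s\ge m$, both terms $\chi$ vanish and $\Psi\ge m^2(\frac32s-m)\ge0$.

If $s<m$ and $e=m$, then $\chi(s')\ge0$ and $\chi(s)\ge(m-s)^3$. Hence
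\[
\Psi\ge s^2(3m-s-\tfrac32m^2)\ge s^2m(2-\tfrac32m)\ge0 .
\]

If $s<m$ and $e=-m$, then $\chi(s)\ge-(m-s)^2(5s+m)$. Hence
\begin{align*}
\Psi&\ge s^2(9m-5s-\tfrac32m^2)-(m-s')_+^2(5s'+m)\\
&\ge2ms^2-(m-s')_+^2(5s'+m).
\end{align*}
The last term is present only when $s'<m$. In that case $s>2/3$ and $m-s'\le1/3$, so $\Psi\ge\frac89m-\frac69m\ge0$.
\end{proof}

With $T=X+X''-1$ as above, define
\begin{align*}
\mathcal E(X)&=\tr\left[XX'+\tfrac13(X^3+X'^3)-A(X+X')\right],\\
\mathcal G(X)&=\tfrac{4\sqrt2}3\,\tr g\bigl(\sqrt2\,(X-\tfrac12)\bigr),\\
\mathcal L(X)&=4\mathcal E(X)-|\delta(X)|^2+\mathcal G(X)+\mathcal G(X'),\\
\mathcal Q(X)&=2|\delta|^2-\tfrac14|T\delta+\delta T|^2 .
\end{align*}

\begin{proposition}\label{lyap}
If $\frac5{16}\le A\le\frac54$ and $X\in\mathcal D$, then
\begin{equation}
\mathcal L(X')-\mathcal L(X)\ge\left(1-\tfrac1{\sqrt2}\right)\mathcal Q(X)\ge0, \label{L}
\end{equation}
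and $\mathcal Q(X)=0$ only if $\delta(X)=0$.
\end{proposition}

\begin{proof}
Using $X'-A=-X^2$ and $X=(T+1-\delta)/2$, we find
\begin{equation}
\mathcal E(X')-\mathcal E(X)=\tr X\delta^2+\tfrac13\tr\delta^3
=\tfrac12\tr(T+1)\delta^2-\tfrac16\tr\delta^3 . \label{E}
\end{equation}
Moreover $\delta(X')=X^2-X''^2=-\delta-\frac12(T\delta+\delta T)$, so
\[
|\delta(X')|^2-|\delta|^2=2\tr T\delta^2+\tfrac14|T\delta+\delta T|^2 .
\]
Together these give the identity
\[
\mathcal L(X')-\mathcal L(X)=\mathcal Q(X)-\tfrac23\tr\delta^3+\mathcal G(X'')-\mathcal G(X).
\]

Apply Lemma \ref{cubic} to $U=\sqrt2(X-\frac12)$ and $V=\sqrt2(X''-\frac12)$. Their eigenvalues lie in an interval of length $\frac74\sqrt2<\frac83$, because $X,X''\in\mathcal D$. Also $D=\delta/\sqrt2$, and $Z=T/\sqrt2$ has norm at most $1$ by Lemma \ref{strip}. After multiplication by $4\sqrt2/3$, (\ref{tr}) reads
\[
\tfrac23\tr\delta^3-\mathcal G(X'')+\mathcal G(X)\le\tfrac1{\sqrt2}\,\mathcal Q(X).
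\]
This proves the first inequality in (\ref{L}). In an eigenbasis of $T$, with eigenvalues $t_i$,
\begin{equation}
\mathcal Q(X)=\sum_{i,j}|\delta_{ij}|^2\left[2-\tfrac14(t_i+t_j)^2\right]. \label{Q}
\end{equation}
By Lemma \ref{strip} the bracket is positive unless $t_i=t_j=\pm\sqrt2$, and in that case $\delta_{ij}=0$.
\end{proof}

\subsection{The case of bounded solutions}

We now remove the restrictions $X\in\mathcal D$ and $A\ge5/16$. Call a sequence of Hermitian matrices a \textit{near-solution} if it is bounded and $X_{n+1}=F(X_n)+O(q^n)$.

\begin{proposition}\label{near}
Every near-solution satisfies $X_{n+2}-X_n\to0$. If $\|A\|<5/4$, then $X_{2n}$ and $X_{2n+1}$ converge.
\end{proposition}

\begin{proof}
Replacing $X_n$ by $F(X_{n-1})$ changes it by $O(q^n)$, so we may assume $X_n\le A$. We shall twice use the following reduction. Suppose that a projection $P$ commutes with $A$ and that $[P,X_n]=O(q^n)$. Then the compressions of $X_n$ to the ranges of $P$ and $P^\perp$ are near-solutions for the corresponding compressions of $A$, and it suffices to treat each of them.

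\medskip\noindent\textit{Step 1: a gap opens in the spectrum.}
Let $x_1(n)\le\dots\le x_N(n)$ be the eigenvalues of $X_n$. Suppose that $x_j(n)\ge-t$ with $\frac12\le t\le\frac{24}{25}$. Apply Lemma \ref{low} to the compressions of $X_n$ and $A$ to the span of the eigenvectors numbered $j,\dots,N$, which is invariant under $X_n$. For large $n$ the min-max principle gives $x_j(n+1)\ge-t+\eta/2$.

Consequently there is a $k\ge0$ such that, for all large $n$,
\[
x_j(n)<-\tfrac{24}{25}\quad(j\le k),\qquad x_j(n)\ge-\tfrac12+\tfrac\eta2\quad(j>k).
\]
Let $P_n$ be the spectral projection of $X_n$ for the first group.

\medskip\noindent\textit{Step 2: the projections $P_n$ converge exponentially.}
Write $t=24/25$, $P=P_n$, $P'=P_{n+1}$, $H=X_{n+1}+t$ and $B=P^\perp P'P^\perp\ge0$. Since $P$ and $P'$ have equal rank, $\tr B=\frac12|P-P'|^2$ and
\[
\tr(P-P')A=\tr(P-P')H+\tr(P-P')(X_n^2-t^2)+O(q^n).
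\]
Write $H=H_+-H_-$, where $H_+=P'^\perp H\ge0$ and $H_-=-P'H\ge0$. Because $P'^\perp BP'^\perp=P'^\perp PP'PP'^\perp\le P'^\perp PP'^\perp$, we have
\[
\tr(P-P')H=\tr PH_++\tr P^\perp H_-\ge\tr BH_+\ge\tr BH .
\]
The matrix $X_n^2-t^2$ commutes with $P$ and is positive on its range. The diagonal blocks of $P-P'$ relative to $P$ are $PP'^\perp P\ge0$ and $-B$. Hence
\[
\tr(P-P')(X_n^2-t^2)\ge-\tr B(X_n^2-t^2).
\]
Adding these estimates and using $A\ge X_n$, we obtain
\[
\tr(P-P')A\ge\tr B\,(X_n-2X_n^2+t+t^2)-Kq^n .
\]
On the range of $P^\perp$ the spectrum of $X_n$ lies in $[-\frac12,\frac54]$. There $x-2x^2\ge-1.875$, whereas $t+t^2=1.8816$. Thus $e_n=\tr P_nA$ satisfies
\begin{equation}
e_n-e_{n+1}\ge\kappa|P_{n+1}-P_n|^2-Kq^n . \label{flux}
\end{equation}
It follows that $e_n$ has a limit $e_\infty$ and that $P_{n+1}-P_n\to0$. Furthermore
\[
[P_n,A]=[P_n-P_{n+1},X_{n+1}]+O(q^n)\to0 .
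\]

For large $n$ there is a projection $P_n^\circ$ commuting with $A$ such that $\Delta=P_n-P_n^\circ$ satisfies $|\Delta|\le K|[P_n,A]|$. To construct it, keep the diagonal blocks of $P_n$ relative to the eigenspaces of $A$, and round the eigenvalues of the resulting matrix to $0$ or $1$. The diagonal blocks of $\Delta$ relative to $P_n^\circ$ agree, up to sign, with those of $\Delta^2$, so $\tr\Delta A=O(|\Delta|^2)$. The numbers $\tr P_n^\circ A$ lie in a finite set, so they eventually equal $e_\infty$. Therefore
\[
|e_n-e_\infty|\le K\left(|P_{n+1}-P_n|^2+q^n\right).
\]

Put $f_n=e_n-e_\infty+K_0q^n$. If $K_0$ is large, (\ref{flux}) gives
\[
f_n-f_{n+1}\ge\kappa\left(|P_{n+1}-P_n|^2+q^n\right).
\]
Hence $0\le f_n\le K(f_n-f_{n+1})$, and $f_n$ decays exponentially. Thus $P_n=P_\infty+O(q^n)$, with $[P_\infty,A]=0$ and $[P_\infty,X_n]=O(q^n)$.

By the reduction, it remains to treat two cases: $X_n\le-9/10$ for all large $n$, and $X_n\in\mathcal D$ for all large $n$.

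\medskip\noindent\textit{Step 3: the case $X_n\le-9/10$.}
The differences $\Delta_n=X_n-\beta(A)$ satisfy
\[
\Delta_{n+1}=-X_n\Delta_n-\Delta_n\beta(A)+O(q^n).
\]
Since $\beta(A)\le-1$, this gives $|\Delta_{n+1}|\ge1.9\,|\Delta_n|-Kq^n$. The sequence is bounded, so $\Delta_n\to0$.

\medskip\noindent\textit{Step 4: the case $X_n\in\mathcal D$; small eigenvalues of $A$ split off.}
Let $Aw=\lambda w$ with $\lambda\le5/16$, so that $\alpha=\alpha(\lambda)\in[0,\frac14]$. The vectors $\psi_n=(X_n-\alpha)w$ satisfy
\[
\psi_{n+1}=-(X_n+\alpha)\psi_n+O(q^n).
\]
For $X\in\mathcal D$ we have $(X+\alpha)^2\le\frac32X^2+3\alpha^2\le\frac32(\frac{11}8-X')$. Hence
\[
\|(X'+\alpha)(X+\alpha)\|^2\le\max_{-1/2\le y\le5/4}\tfrac32(y+\alpha)^2\left(\tfrac{11}8-y\right)\le\tfrac29\left(\tfrac{13}8\right)^3<1 .
\]
So $\psi_n=O(q^n)$. The reduction therefore applies to the spectral projection of $A$ for $[0,\frac5{16}]$, and on its range $X_n\to\alpha(A)$. We are left with $\frac5{16}\le A\le\frac54$ and $X_n\in\mathcal D$.

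\medskip\noindent\textit{Step 5: the remaining block.}
The function $\mathcal L$ is Lipschitz on $\mathcal D$, so (\ref{L}) implies $\sum\mathcal Q(X_n)<\infty$. By compactness and Proposition \ref{lyap}, $\delta(X_n)\to0$. Since $X_{n+2}-X_n=\delta(X_n)+O(q^n)$, the first assertion follows.

Now let $\|A\|<5/4$. By Proposition \ref{per}, every $X\in\mathcal D$ with $\delta(X)=0$ has its spectrum in the open interval $(p_-,p_+)$. Near the compact set of these points $\mathcal G(X)=\mathcal G(X')=0$, and $\mathcal Q\ge\kappa|\delta|^2$ by (\ref{Q}). The derivative of $\mathcal E$ in the direction $\xi$ is $-\tr(\delta\,DF(X)\xi)$, so $|\nabla\mathcal L|\le K|\delta|$ there.

Consider the polynomial $\Lambda(X,r)=4\mathcal E(X)-|\delta(X)|^2-K_1r^2$. Put $r_n=q^{n/2}$, $\Lambda_n=\Lambda(X_n,r_n)$ and $d_n=|\delta(X_n)|+r_n$. If $K_1$ is large, then for large $n$
\[
\Lambda_{n+1}-\Lambda_n\ge\kappa d_n^2,\qquad|\nabla\Lambda(X_n,r_n)|\le Kd_n .
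\]
So $\Lambda_n$ increases to a limit $\Lambda_\infty$, which is the value of $\Lambda$ at all limit points of $(X_n,r_n)$.

The \L ojasiewicz inequality \cite{Lo} states that, near a compact set on which a real analytic function $\Lambda$ equals $\Lambda_\infty$, one has $|\Lambda-\Lambda_\infty|^\theta\le K|\nabla\Lambda|$ for some $\theta\in(0,1)$. By concavity,
\[
(\Lambda_\infty-\Lambda_n)^{1-\theta}-(\Lambda_\infty-\Lambda_{n+1})^{1-\theta}
\ge(1-\theta)\frac{\Lambda_{n+1}-\Lambda_n}{(\Lambda_\infty-\Lambda_n)^\theta}\ge\kappa d_n .
\]
Hence $\sum d_n<\infty$, and so $\sum|X_{n+2}-X_n|<\infty$.
\end{proof}

\subsection{The case of unbounded solutions}

Let $X_n$ be any solution of (\ref{F}), so that $X_n\le5/4$ for $n\ge1$. If $x_j(n)<-2$, the min-max principle gives
\[
x_j(n+1)\le\tfrac54-x_j(n)^2\le\tfrac{11}8\,x_j(n).
\]
Thus the lowest $k\ge0$ eigenvalues tend to $-\infty$ at least exponentially, and the others stay in $[-2,\frac54]$ for $n\ge1$. The solution is bounded if $k=0$, and $\|Y_n\|\to\infty$ otherwise.

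Let $S_n$ be the spectral projection of $X_n$ for the bounded eigenvalues, and put $Z_n=S_nX_n$. Then
\begin{equation}
X_{n+1}S_n=AS_n-Z_n^2 , \label{esc}
\end{equation}
and the right side is bounded. Multiply on the left by the inverse of $X_{n+1}$ on the range of $S_{n+1}^\perp$. This gives $S_{n+1}^\perp S_n=O(q^n)$. The ranks of the $S_n$ are equal, so $S_n=S+O(q^n)$ for a projection $S$.

Multiplying (\ref{esc}) by $S_{n+1}$ instead gives $Z_{n+1}S_n=S_{n+1}(AS_n-Z_n^2)$. So $SZ_nS$ is a near-solution for the compression $A_S$ of $A$ to the range of $S$. Since $0\le A_S\le\|A\|$, Proposition \ref{near} applies to it. Finally
\begin{equation}
(Y_{n+1}+1)^{-1}=(X_n^2+1)^{-1}=S\left[(SZ_nS)^2+1\right]^{-1}S+o(1). \label{res}
\end{equation}

\subsection{The case of typical initial data}

Call a solution $X$ of $X''=X$ \textit{regular} if its decomposition in Proposition \ref{per} contains only blocks of type (II) and blocks $\alpha(\lambda)$ with $\lambda\le3/4$. Regular points commute with $A$.

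\begin{proposition}\label{typ}
Let $\|A\|<5/4$. For Lebesgue almost every $X_0$ with bounded orbit, $\lim X_{2n}$ is regular. If $A$ has simple spectrum avoiding $3/4$, and $m$ of its eigenvalues exceed $3/4$, then there are exactly $2^m$ regular points, and all are attracting for $F^2=F\circ F$.
\end{proposition}

\begin{proof}
At a periodic point $X_*$ that is not regular, $L=DF^2(X_*)$ has an eigenvalue of modulus greater than $1$. For a block $x=\beta(\lambda)$, or $x=\alpha(\lambda)$ with $\lambda>3/4$, the eigenvalue $4x^2$ will do. For a block of type (III), write real symmetric matrices on that plane as
\[
\begin{pmatrix}(s+d)/2&z\\z&(s-d)/2\end{pmatrix}.
\]
The symmetry $z\mapsto-z$ commutes with $F$. Their composition, whose square is $F^2$, is
\[
(s,d,z)\mapsto\left(\lambda_1+\lambda_2-\tfrac12(s^2+d^2)-2z^2,\ 2\sigma-sd,\ sz\right).
\]
At its fixed point $(1,\sigma,\tau/2)$ the Jacobian has the characteristic polynomial
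\[
(\nu+1)^2(\nu-1)-\sigma^2(\nu-1)+\tau^2(\nu+1).
\]
This equals $2\sigma^2>0$ at $\nu=-1$, so it has a root $\nu<-1$.

Split the tangent space at $X_*$ as $E^u\oplus E^c$, where $E^u$ belongs to the eigenvalues of $L$ of modulus greater than $1$ and $E^c$ to the others. Choose norms in which $L$ stretches $E^u$ by at least $\theta_1$ and $E^c$ by at most $\theta_2$, with $\theta_1>\theta_2>1$. On a small closed ball about $X_*$, the map $F^2-L$ has a small Lipschitz constant. So if two points of the ball differ by a vector $\xi$ with $|\xi^u|\ge|\xi^c|$, their images do too, and $|\xi^u|$ grows at least by a fixed factor greater than $1$.

The closed set of points whose $F^2$-orbit stays in the ball therefore meets each translate of $E^u$ at most once. By Fubini's theorem it is null. The interiors of countably many such balls cover all the periodic points $X_*$ in question. Preimages of null sets under $F$ are null, because $F$ is a polynomial map whose Jacobian does not vanish identically. This proves the first assertion.

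For the second, the regular points are the $2^m$ diagonal matrices $\mathrm{diag}(x_i)$ obtained by choosing the signs in (II). The derivative of $F^2$ multiplies the $(i,j)$ entry by $(x_i+x_j)(x_i'+x_j')$. This number equals
\[
(\alpha(\lambda_i)+\alpha(\lambda_j))^2,\qquad 1+\lambda_j-\lambda_i,\qquad\text{or}\qquad 1-(x_i+x_j-1)^2,
\]
according as $\lambda_i,\lambda_j<\frac34$, or $\lambda_j<\frac34<\lambda_i$, or $\lambda_i,\lambda_j>\frac34$. Each of these lies in $(-1,1)$.
\end{proof}

The initial data with bounded orbits include $\mathcal D$, so they form a set of positive measure.

\subsection{Summary}

Propositions \ref{per}, \ref{near} and \ref{typ}, together with (\ref{four}) and (\ref{res}), prove the following.

\begin{theorem}\label{main}
Let $A$ be a positive semidefinite $N\times N$ matrix, with $N$ arbitrary. The following are equivalent:
\begin{itemize}
\item[(i)] $\|A\|\le5/4$;
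\item[(ii)] every bounded Hermitian solution of (\ref{1}) satisfies $Y_{n+2}-Y_n\to0$;
\item[(iii)] every Hermitian solution of (\ref{1}) satisfies $(Y_{n+2}+1)^{-1}-(Y_n+1)^{-1}\to0$.
\end{itemize}
If $\|A\|<5/4$, the following hold as well.
\begin{itemize}
\item[(a)] Every bounded solution converges to a solution of period $1$ or $2$. The possible limits are $A-X$, with $X$ as in Proposition \ref{per}.
\item[(b)] For every solution there are an orthogonal projection $S$, equal to $1$ exactly when the solution is bounded, and a solution $\widetilde Y_0,\widetilde Y_1$ of period $1$ or $2$ of (\ref{1}) with parameter $A_S$, such that
\[
(Y_{2n+j}+1)^{-1}\to S(\widetilde Y_j+1)^{-1}S,\qquad j=0,1 .
\]
\item[(c)] Almost every bounded solution has a limit that commutes with $A$. If $A$ has simple spectrum avoiding $3/4$, with $m$ eigenvalues above $3/4$, this limit is one of $2^{m-1}$ attracting $2$-cycles when $m\ge1$, and the equilibrium $A-\alpha(A)$ when $m=0$.
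\end{itemize}
\end{theorem}

\section{The second recursion}

\subsection{A change of dependent variables}

The substitution used in \cite{C1} also makes sense for matrices:
\begin{equation}
Y_n=(aW_n+b)(W_n+c)^{-1},\qquad W_n=-c+(b-ac)(Y_n-a)^{-1}. \label{ch}
\end{equation}
It is a bijection between the Hermitian $W_n$ with $W_n+c$ invertible and the Hermitian $Y_n$ with $Y_n-a$ invertible, and it transforms (\ref{1}) into (\ref{2}). For $n\ge1$ we have $Y_n\ge0$, and
\begin{equation}
(Y_n-a)^{-1}=h\bigl((Y_n+1)^{-1}\bigr),\qquad h(x)=\frac{x}{1-(1+a)x}. \label{h}
\end{equation}
If $a<0$, then $h$ is continuous on $[0,1]$. If $a\ge0$, its only singularity there is a pole at $1/(1+a)$.

\subsection{Qualitative behavior of the solutions}

\begin{theorem}
Let $A\ge0$, and let $a,b,c$ be real with $b\ne ac$.
\begin{itemize}
\item[(a)] If $a<0$, every Hermitian $W_0$ with $W_0+c$ invertible generates a bounded solution of (\ref{2}), defined for all $n$. All these solutions satisfy $W_{n+2}-W_n\to0$ if and only if $\|A\|\le5/4$.
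\item[(b)] Let $a$ be arbitrary and $\|A\|<5/4$. Let $W_n$ be a Hermitian solution defined for all $n$, and take $S,\widetilde Y_j$ from Theorem \ref{main}(b). Then
\[
W_{2n+j}\to-c+(b-ac)\,S(\widetilde Y_j-a)^{-1}S
\]
if $a$ is not an eigenvalue of $\widetilde Y_j$, and $\|W_{2n+j}\|\to\infty$ if it is. The second alternative never occurs for $a<0$.
\end{itemize}
\end{theorem}

\begin{proof}
For $a<0$ and $n\ge1$ we have $Y_n-a\ge|a|$, so (\ref{ch}) is defined and bounded. The rest of (a) follows from Theorem \ref{main}(iii), the uniform continuity of the matrix function $h$ in (\ref{h}), and (\ref{four}). For (b), apply $h$ to the limit in Theorem \ref{main}(b), noting that $h(0)=0$. If $a$ is an eigenvalue of $\widetilde Y_j$, then an eigenvalue of $(Y_{2n+j}+1)^{-1}$ tends to the pole of $h$.
\end{proof}

For $N=1$ and $A=1$ the possible limits are the $2$-cycle $\{-b/a,\ (c-b)/(a-1)\}$ and the two equilibria found in \cite{C1}, and the point $-c$, which corresponds to $Y_n\to\infty$.

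\section{Envoy}

Calogero mentions matrix initial data in \cite{C1}, and suggests matrix and operator versions again in \cite{C2}. His later papers \cite{C2,C3} treat other exponents, and systems obtained from uncoupled scalar recursions by linear changes of variables. When $Y_0$ commutes with $A$, the recursion (\ref{1}) uncouples in the same way. The threshold $5/4$ is then classical: it follows from the period doubling at that value and Coppel's theorem on interval maps \cite{Co}. That argument rests on the order of the real line and does not apply to noncommuting matrices. The restriction to Hermitian data replaces the restriction to real numbers. We have not used the assertion in \cite{C1} that all nonreal scalar solutions diverge; it is incorrect, since the superattracting cycle $\{0,1\}$ attracts a complex neighborhood.

The closest earlier work with a matrix parameter concerns order $2$. Baptista, Ramos and Martins \cite{BRM} studied the cycles of quadratic maps of real $2\times2$ matrices, including noncommuting cycles. Falc\~ao, Miranda, Severino and Soares \cite{Fa} determined the points of period $1$ and $2$ for coquaternions. No novelty is claimed for the individual blocks in Proposition \ref{per}, whose proof is a form of Halmos's two-subspace decomposition \cite{Ha}. Cerveau and D\'eserti \cite{CD} and Pal \cite{Pa} studied maps of complex $2\times2$ matrices, chiefly those with scalar coefficients. Pawela and \.Zyczkowski \cite{PZ} considered a different matrix version of the logistic map. We know of no earlier description of all Hermitian solutions of (\ref{1}) for nonscalar $A$ and arbitrary $N$.

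Several ingredients are borrowed. The function $\mathcal E$ is the energy used in the period-two theorems of Goles and Olivos \cite{GO} and of Poljak and Turz\'{\i}k \cite{PT}. Their convexity argument covers the special case $0\le Y_0\le A\le1$, in which all $X_n\ge0$ and the increment (\ref{E}), equal to $\frac13\tr\delta^2(2X+X'')$, is nonnegative. Outside that case the increment can have either sign, which is why Lemmas \ref{strip} and \ref{cubic} and the spectral splitting are needed. Step 2 refines Ky Fan's minimum principle, the weights $w_{ij}$ are those of the usual proof of Klein's inequality, and Step 5 uses the \L ojasiewicz inequality in the manner of \cite{AMA}. The cone argument in Proposition \ref{typ} is standard in stable manifold theory.

Two questions remain. At $\|A\|=5/4$ we have proved that $Y_{n+2}-Y_n\to0$ for bounded solutions, but not that $Y_{2n}$ converges. And we do not know whether Theorem \ref{main} persists when $A$ has eigenvalues in $[-\frac14,0)$.

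\end{document}
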